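# Spin gap and thermal activation in the CaV₄O₉ model: effect of frustration and lattice distortion beyond the linear theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the activation energy of the susceptibility $\chi$ of the spin-1/2 Heisenberg model on the 1/5-depleted square lattice equals its spin gap $\Delta$. This holds at every coupling for which the nearest-neighbor model is gapped, however close to the Néel phase, and it persists under weak frustration. At low temperature $\chi e^{\Delta/T}$ lies between $c/\ln^2T$ and $C/T$. Up to two-particle corrections, $\chi$ is given by the ideal-gas formula with the exact density of states. A spin-Peierls distortion with a stable equilibrium leaves the activation law unchanged. The proof rests on the Lee–Yang theorem and applies to gapped unfrustrated Heisenberg magnets in any dimension.

---

The spin gap of CaV₄O₉ was discovered through the exponential fall of its susceptibility at low temperature [1]. The vanadium spins ($S=1/2$) occupy a 1/5-depleted square lattice and are described by

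$$H=\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j .\tag{1}$$

Here $J_{ij}$ is $J_0$ on plaquette bonds, $J_1$ on dimer bonds and $J_2$ between second neighbors. For $J_2=0$, quantum Monte Carlo simulations find a gapped plaquette phase at $J_0/J_1\gtrsim1.1$ and a gapped dimer phase at $J_0/J_1\lesssim0.6$, with Néel order in between [2]. The frustrated model has been studied by series expansions and the density-matrix renormalization group [3].

Starykh, Zhitomirsky, Khomskii, Singh and Ueda [4] described both singlet phases as gases of noninteracting triplet bosons. They identified the gap of these bosons with the measured activation energy, and argued that a lattice distortion enhances it and makes it temperature dependent. The dilute-gas picture is standard [5], but it is an assumption. In the sawtooth chain, for example, excitations are created in pairs and the activation energy is half the spin gap [6].

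We establish two results. The first is that the activation law and the ideal-gas formula hold exactly, in an open region of the phase diagram containing every gapped point of the line $J_2=0$. The second is that the temperature dependence caused by the lattice distortion is exponentially small at low $T$.

Convergent expansions control such models near decoupled limits [7]. The recent purity bootstrap certifies a gap from finite-size partition functions [8]. Lee–Yang methods give a gap at any coupling, but in a nonzero field, which here means a staggered one [9,10]. In recent work on response theory, convergence of the Gibbs state to the ground state is a hypothesis additional to the gap [11]. We know of no earlier proof that a gap alone fixes the low-temperature thermodynamics of these magnets.

Consider any periodic lattice in $d$ dimensions, on tori of $L^d$ unit cells with $N$ spins and $L\ge L_0$. The couplings are periodic, of a fixed finite range much less than $L_0$, and $|J|=\max|J_{ij}|$. Fix periodic signs $\eta_i=\pm1$, and call $J$ *unfrustrated* if $\eta_i\eta_jJ_{ij}\le0$ for all $i,j$. For CaV₄O₉ we use a cell of two plaquettes, and $J_2=0$ is unfrustrated.

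Let $0=\varepsilon_0\le\varepsilon_1\le\dots$ be the excitation energies, with eigenstates of definite $M=\sum_iS_i^z$. The spectral gap is $\gamma_L=\varepsilon_1$. The spin gap $\Delta_L$ is the lowest $\varepsilon_n$ with $M_n\neq0$. Define

$$\nu_L=\frac1N\sum_nM_n^2\,\delta_{\varepsilon_n},\qquad \rho_L=\frac1N\sum_{n\ge1}\delta_{\varepsilon_n},\tag{2}$$

and let $\chi(T)$ and $e(T)$ be the limits of $\langle M^2\rangle/NT$ and $\langle H\rangle/N$ as $L\to\infty$.

**Theorem.** *Let $J^*$ be unfrustrated, with $\inf_L\gamma_L>0$. There are $\delta,T_0,c,C>0$ such that the following holds for every real $J$, frustrated or not, with $|J-J^*|\le\delta$.*

*(i) The ground state is a unique singlet. The gaps $\Delta_L$ and $\gamma_L$ converge to limits $\Delta\ge\gamma\ge c$, with errors at most $C(\ln L/L)^2$.*

*(ii) For $T\le T_0$ the limits $\chi$ and $e$ exist, and*

$$c\,T^{d/2-1}|\ln T|^{-d}\ \le\ \chi(T)\,e^{\Delta/T}\ \le\ C/T .\tag{3}$$

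*The same bounds hold with $[e(T)-e(0)]/T$ and $\gamma$ in place of $\chi$ and $\Delta$.*

*(iii) The measures $\nu_L$ on $[0,\Delta+\gamma)$ and $\rho_L$ on $[0,2\gamma)$ converge vaguely to locally finite measures $\nu$ and $\rho$. As $T\to0$,*

$$T\chi(T)=\int_{[0,E]}e^{-\varepsilon/T}d\nu+O(e^{-E/T})\qquad\text{for each }E<\Delta+\gamma,\tag{4}$$

$$e(T)-e(0)=\int_{[0,E]}\varepsilon\,e^{-\varepsilon/T}d\rho+O(e^{-E/T})\qquad\text{for each }E<2\gamma.\tag{5}$$

The proof has two parts. We first show that correlations at low temperature depend exponentially weakly on the size of the system. We then convert this into information about the spectrum. Throughout, $\beta=1/T$, and $c,C,\kappa$ are positive constants, independent of $L,\beta,J$, which may change from line to line.

We begin by adding a complex staggered field. Put $\sigma_i=2\eta_iS_i^z$ and

$$Z(h)=\mathrm{Tr}\exp\Big[-\beta\Big(H-h\sum_i\sigma_i\Big)\Big].$$

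For points $p=(i,t)$ of the space–imaginary-time torus, let $G(p,q;h)=\langle\sigma_p\sigma_q\rangle-\langle\sigma_p\rangle\langle\sigma_q\rangle$ be the time-ordered correlation. Both $Z$ and $G$ are even in $h$.

Let $J$ be unfrustrated, and rotate the spins with $\eta_i=-1$ by $\pi$ about the $y$ axis. The off-diagonal elements of $H$ become nonpositive. Each $zz$ coupling becomes ferromagnetic and at least as large in modulus as the $xx$ and $yy$ couplings on its bond. For such Hamiltonians the Trotterized partition function, with a separate fugacity for each site and time slice, has no zeros in the open unit polydisc [12]; this form of the theorem is stated in Ref. [9]. By Hurwitz's theorem, $Z(h)\ne0$ for $\mathrm{Re}\,h\neq0$, and

$$\Big\langle\prod_k(1+z_k\sigma_{p_k})\Big\rangle_h\ne0\qquad\text{if all }\mathrm{Re}\,z_k>0,\text{ and }\mathrm{Re}\,h>0\text{ or }h=0.\tag{6}$$

We need to keep the zeros of $Z$ away from $h=0$. For the Ising model, related results appear in Ref. [13]. The bound below resembles that of Heilmann and Lieb for matchings [14].

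At $h=0$, set $z_k=ix_k$ in (6) and call the resulting polynomial $Q(x)$. It is real, even and affine in each variable, and $Q(0)=1$. It is also *stable*: it does not vanish when all $\mathrm{Im}\,x_k>0$. Every real multiaffine stable polynomial obeys the Rayleigh inequality $\partial_jQ\,\partial_kQ\ge Q\,\partial_j\partial_kQ$ at real $x$ [15]. Hence, at real points where $Q\ne0$,

$$W_{jk}=-\partial_j\partial_k\ln|Q|\ge0,\qquad W_{jj}=a_j^2,\qquad a_j=-\partial_j\ln|Q| .$$

At the origin, $a_j=0$ and $W_{jk}=G(p_j,p_k;0)$ for $j\ne k$. We claim that

$$|\partial_lW_{jk}|\le2\,(W_{jk}W_{jl}W_{lk})^{1/2}.\tag{7}$$

If two indices coincide, this follows from $\partial_jW_{jk}=\partial_kW_{jj}=2a_jW_{jk}$. For distinct indices $1,2,3$, fix the other variables, shift the given point to the origin, and normalize $Q$ to 1 there. The maps $y_j=x_j/(1-a_jx_j)$ preserve the upper half-plane. Therefore

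$$\frac{Q}{\prod_{j}(1-a_jx_j)}=1-\sum_{j<k}W_{jk}y_jy_k-(\partial_3W_{12})\,y_1y_2y_3$$

is stable in $y$. The coefficients are found by comparing logarithmic derivatives at the origin. Its Rayleigh inequality at $y_1=y_2=0$ reads

$$W_{13}W_{23}\,y_3^2+(\partial_3W_{12})\,y_3+W_{12}\ge0\qquad\text{for all real }y_3 .$$

The discriminant is thus nonpositive, which is (7).

Now move along $x=(s,\dots,s)$ and put $b(s)=\max_j\sum_k\sqrt{W_{jk}}$. Integrating (7) gives $b(s)\le b(0)+\int_0^sb^2$, so $b(s)\le b(0)/[1-sb(0)]$. Since $|a_j|\le b(s)$, the function $\ln Q$ stays finite, and $Q\neq0$ for $|s|<1/b(0)$.

Take for the $p_k$ all sites at times spaced by $\tau$, and put $z_k=\tau h$. As $\tau\to0$, the zero-field average (6) tends to $Z(h)/Z(0)$, and $\tau b(0)$ tends to

$$B=\max_i\sum_j\int_{-\beta/2}^{\beta/2}dt\,\sqrt{G\big((i,0),(j,t);0\big)} .\tag{8}$$

Hurwitz's theorem then shows that *$Z(h)\ne0$ in the disc $|h|<1/B$.*

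A zero-free disc also bounds $G$. By (6), the functions

$$\langle\sigma_p\rangle\qquad\text{and}\qquad\frac{\langle\sigma_p\rangle+\langle\sigma_p\sigma_q\rangle}{1+\langle\sigma_q\rangle}$$

have nonnegative real part for $\mathrm{Re}\,h>0$. At $h=1$ they lie in $[0,2]$, because the path weights are nonnegative. The Herglotz representation bounds each by $2(1+|h|)^2/\mathrm{Re}\,h$. Hence $|G|\le C(1+|h|)^4/(\mathrm{Re}\,h)^2$.

Suppose $B\le B_0$, with $B_0\ge1$, and put $r=1/2B_0$. On the circle $|h|=r$ we have $|h^2+r^2|=2r|\mathrm{Re}\,h|$. The maximum principle for $(h^2+r^2)^2G$ therefore bounds $G$ in $|h|\le r/2$. So for any fixed $h_1\ge1$, $G$ is analytic and uniformly bounded on the connected domain

$$\Omega=\{|h|<r/2\}\cup\{\mathrm{Re}\,h>r/4,\ |h|<3h_1\}.$$

By the two-constants theorem there is $\theta=\theta(B_0,h_1)>0$ such that, for $f$ analytic in $\Omega$,

$$|f|\le C\ \text{ in }\Omega,\quad |f|\le\epsilon\ \text{ on }[h_1,2h_1]\quad\Longrightarrow\quad|f(0)|\le C'\epsilon^\theta .\tag{9}$$

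This lets us carry estimates from strong field to zero field. The idea of transporting decay by analyticity goes back to Penrose and Lebowitz [16]; see also Ref. [9].

The strong-field estimates are as follows. There is $h_1$ such that, for $h\in[h_1,2h_1]$, $\beta\ge1$ and *complex* $J$ with $|J-J^*|\le1$, we have $Z\neq0$ and

$$|G(p,q)|\le Ce^{-c|p-q|},\tag{10a}$$

$$|G_{L,\beta}-G_{L',\beta}|\le Ce^{-cL}\qquad(L'\ge L,\ \text{spatial separation}\le L/4),\tag{10b}$$

$$|G_{L,\beta}-G_{L,\beta'}|\le Ce^{-c\beta}\qquad(\beta'\ge\beta,\ \text{time separation}\le\beta/4).\tag{10c}$$

They follow from a polymer expansion of the usual kind [7]. With $n_i=(1-\sigma_i)/2$, the field term is $2h\sum_in_i$ up to a constant, and we treat all of $H$ as a perturbation. Cut the time circle into intervals $I$ with lengths in $[t_0,2t_0]$, and insert eigenstates of the $n_i$ at the cuts. In each interval, group the terms of the Dyson series by the set of bonds that occur. A given set contributes an operator of norm at most $\prod(e^{2t_0|J_{ij}|}-1)$, the product running over its bonds. A site on none of these bonds contributes 1 if $n_i=0$, and at most $e^{-2ht_0}$ if $n_i=1$.

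Call the segment $(i,I)$ active if $i$ lies on one of the bonds or has $n_i=1$. Each term factorizes over connected sets of active segments, the polymers. A polymer of $k$ segments has total weight at most $\epsilon^k$, where $\epsilon$ is as small as we wish once $t_0$ is small and then $h_1$ large. Inserting $(1+zn_p)(1+z'n_q)$ with $|z|,|z'|\le1$ affects only polymers containing $p$ or $q$, and multiplies their bounds by at most 4.

The cluster expansion therefore converges [17]. The correlation $G=4\partial_z\partial_{z'}\ln Z|_{z=z'=0}$ is a sum over clusters containing both $p$ and $q$. Those of diameter greater than $R$ contribute at most $Ce^{-cR}$. Clusters that are small compared with the torus are the same in the two systems compared, if the cuts are chosen to agree near $p$. This proves (10). Since $G$ is bounded and analytic in $J$, the Schwarz lemma also gives

$$|G_J-G_{J^*}|\le C|J-J^*|.\tag{11}$$

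We now use the gap to bound $B$. At $J=J^*$, $h=0$ and $\beta=\infty$, the exponential clustering theorem [18] gives $|G|\le Ce^{-cR}$ at spatial separation $R$ and times $|t|\le\kappa R$, uniformly in $L$. At longer times the gap gives $|G|\le e^{-c|t|}$. Thus (10a) holds in the ground state, and

$$B_*=\sup_LB(L,\infty,J^*)<\infty .$$

At fixed $L$, the spectral representation gives $|G|\le C_Le^{-c|t|}$ for $|t|\le\beta/2$. By dominated convergence, $B(L,\beta,J^*)\to B(L,\infty,J^*)$.

Set $B_0=B_*+2$. Let $J$ be unfrustrated, with $|J-J^*|\le1$. Suppose that $B(L,\beta,J)\le B_0$, and that $B(L,\beta',J^*)\le B_0$ for all $\beta'\ge\beta$. Then (9) transfers (10a), (10c) and (11) to $h=0$, with smaller exponents. Letting $\beta'\to\infty$, we get

$$|G_{L,\beta,J}-G_{L,\infty,J^*}|\le C\big(e^{-c\beta}+|J-J^*|^\theta\big)\qquad(|t|\le\beta/4).$$

Use this in (8) for $|p-q|\le R\le\beta/4$, and use (10a) at larger distances:

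$$B(L,\beta,J)\le B_*+CR^{d+1}\big(e^{-c\beta}+|J-J^*|^\theta\big)^{1/2}+Ce^{-cR}.\tag{12}$$

Choose $R$, and then $\beta_0$ and $\delta_1\le1/2$, so that the right side is at most $B_*+1$ for $\beta\ge\beta_0$ and $|J-J^*|\le\delta_1$. None of these choices depends on $L$.

At fixed $L$, lower $\beta$ from infinity at $J=J^*$, and then move along the straight segment to $J$. The quantity $B$ is continuous and starts below $B_*+1$. By (12) it cannot enter the interval $(B_*+1,B_*+2]$. Hence *$B\le B_*+1$ for all $L$, all $\beta\ge\beta_0$ and all unfrustrated $J$ within $\delta_1$ of $J^*$.*

Frustration destroys the Lee–Yang property, but we can reach it by continuation in the couplings. We use Bernstein's argument for separately analytic functions [19]. Given a real $J$ with $|J-J^*|\le\delta\le\delta_1/4$, put

$$J_{ij}(\lambda)=J_{ij}-(\delta+\lambda)\,\eta_i\eta_j$$

for all pairs within the range. For $\lambda\in[0,\delta_1/2]$ these couplings are unfrustrated and within $\delta_1$ of $J^*$. The original $J$ corresponds to $\lambda=-\delta$.

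Let $f(h,\lambda)$ be any of the three functions estimated in (10), with $\beta\geq\beta_0$, and let $\epsilon$ be its bound there. Expand $f$ in the Chebyshev polynomials of the interval $[0,\delta_1/2]$. The coefficients $f_n(h)$ are integrals over this interval, so they are analytic and uniformly bounded in $\Omega$. For $h\in[h_1,2h_1]$, $f$ is analytic and bounded by $\epsilon$ in the Bernstein ellipse of parameter 2. Hence $|f_n(h)|\le2\epsilon\,2^{-n}$ there, and (9) gives

$$|f_n(0)|\le C\epsilon^\theta2^{-\theta n}.$$

The series at $h=0$ therefore converges, and is bounded by $C\epsilon^\theta$, in the ellipse of parameter $2^{\theta/2}$. We fix $\delta$ so small that this ellipse contains $-\delta$. Since $Z(0)>0$ for real couplings, $f(0,\lambda)$ is analytic along the real axis and agrees there with the series. Thus *all of (10) holds at $h=0$, for $\beta\ge\beta_0$ and all real $J$ with $|J-J^*|\le\delta$.*

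We turn to the spectrum, and from here on $h=0$. Isotropy gives $\langle\mathbf S_i\cdot\mathbf S_j\rangle=\frac34\eta_i\eta_jG$ at equal times. By (10c), the energy per spin satisfies

$$0\le e_L(\beta)-e_L(\infty)\le Ce^{-c\beta}.\tag{13}$$

Letting $\beta\to\infty$ at fixed $L$ shows that every excited level lies at least $c$ above the ground level. This holds along the whole segment from $J^*$ to $J$, so the multiplicity of the ground level cannot change. The ground state is therefore a unique singlet. Integrating (13),

$$\ln\sum_ne^{-\beta\varepsilon_n}\le CNe^{-c\beta}.\tag{14}$$

In particular, $\sum_{n\ge1}e^{-\beta_L\varepsilon_n}\le1$ at $\beta_L=C\ln L$.

We treat the susceptibility and the energy together. Let $A$ be either $M^2$ or $H$ minus its ground-state value, and put $a_L(\beta)=\langle A\rangle/N$. By (10a) and (10b),

$$|a_L(\beta)-a_{L'}(\beta)|\le Ce^{-cL}\qquad(L'\ge L),\tag{15}$$

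so the limit $a(\beta)$ exists. Let $\mu_L$ be $\nu_L$ or $\varepsilon\rho_L$, respectively, and let $\hat\mu_L(\beta)=\int e^{-\beta\varepsilon}d\mu_L$. The lowest point $g_L$ of its support is $\Delta_L$ or $\gamma_L$. It is bounded above, because $S_i^z$ creates from the ground state a triplet of bounded mean energy.

The atom at $g_L$ has mass at least $c/N$, and $\|A\|\le CN^2$. Together with (14), this gives, for $\beta\ge\beta_L$,

$$cL^{-d}e^{-\beta g_L}\le\hat\mu_L(\beta)\le L^Ce^{-\beta g_L},\tag{16a}$$

$$\tfrac12\hat\mu_L\le a_L\le\hat\mu_L,\qquad \hat\mu_L-a_L\le L^Ce^{-\beta(g_L+\gamma_L)}.\tag{16b}$$

Take $L$ large, $L\le L'\le2L$, and $\beta=\kappa L$ with $\kappa$ small. The error in (15) is then negligible compared with (16a), so $|g_L-g_{L'}|\le C\ln L/L$. Summing over doublings shows that $g_L$ has a limit $g$, uniformly in $J$. Thus $\Delta$ and $\gamma$ exist.

Fix $E_1<g+\gamma$, and let $L$ be large with $L\le L'\le L^3$. For an exponential sum $f(\varepsilon)=\sum_j\alpha_je^{-\beta_j\varepsilon}$, write $f^\sharp(\varepsilon)=\sum_j|\alpha_j|e^{-\beta_j\varepsilon}$. If all $\beta_j\ge\beta_{L'}$, then (15) and (16b) give

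$$\Big|\int f\,d\mu_L-\int f\,d\mu_{L'}\Big|\le Ce^{-cL}f^\sharp(0)+L^Cf^\sharp(E_1).\tag{17}$$

Two choices of $f$ complete the proof.

The first choice resolves the edge of the spectrum. Take $E_1=g+\gamma/2$ and $g_-=\min(g_L,g_{L'})$. The variable $y=e^{g_--\varepsilon}$ lies in $(0,1]$ on both supports. We use the Chebyshev approximation of monomials [20]. Expanding $\cos^m\phi$ gives

$$y^m=\sum_j\mathrm{Prob}(|X_m|=j)\,T_j(y),$$

where $X_m$ is a simple random walk of $m$ steps. Let $P(y)$ be the part with $j\le n$. Then $|y^m-P|\le2e^{-n^2/2m}$ on $[0,1]$, and the moduli of the coefficients of $P$ sum to at most $3^n$.

Put $f=y^bP(y)$, with $b\in[\kappa L,\kappa L+1)$ and $n=\lfloor\kappa'L\rfloor$. Then

$$f^\sharp(0)\le3^ne^{(b+n)g_-},\qquad f^\sharp(E_1)\le3^ne^{-b\gamma/4}.$$

For small $\kappa$ and still smaller $\kappa'$, the right side of (17) is at most $e^{-cL}$. By (16a), $y^b$ has integral at most $L^C$ against either measure. Writing $\beta=b+m$, we obtain, for a small enough $\kappa''$,

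$$|\hat\mu_L(\beta)-\hat\mu_{L'}(\beta)|\le L^{-4d}e^{-\beta g_-}\qquad\text{for }L\le\beta\le\kappa''L^2/\ln L.\tag{18}$$

By (16a), one of the two transforms is at least $cL^{-3d}e^{-\beta g_-}$, and by (18) so is the other. At the largest allowed $\beta$, the upper bound in (16a) then forces $|g_L-g_{L'}|\le C(\ln L/L)^2$. Summing over doublings proves (i).

For a given large $\beta$, now choose $L=\lceil\sqrt\beta\ln\beta\rceil$ and $L'=L^3$. Then (18) applies, and $\beta|g_L-g|$ and $\beta|g_{L'}-g|$ are bounded. Hence $\hat\mu_{L'}(\beta)\ge cL^{-d}e^{-\beta g}$. Since $L'\ge\beta^{3/2}$, Eqs. (15) and (16b) give

$$a(\beta)\ge c\,\beta^{-d/2}(\ln\beta)^{-d}e^{-\beta g}.$$

This is the lower bound in (ii).

The second choice is a smoothed step. Fix $0<E_2<E_1<g+\gamma$; the constants may now depend on these energies. Take $E\le E_2$ and $L'\le2L$, and put

$$s=\frac{2}{E_1-E_2},\qquad m=\lfloor\kappa L\rfloor,\qquad w=e^{s(E-\varepsilon)} .$$

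With $Y$ the mean of $m$ independent unit exponential variables, define

$$\varphi(\varepsilon)=\mathrm{Prob}(Y\le w)=\sum_{j\ge0}\frac{(-1)^j(mw)^{m+j}}{(m-1)!\,j!\,(m+j)} .$$

This is an exponential sum with exponents at least $sm$, and $\varphi^\sharp\le(we^{1+w})^m$. At $\varepsilon=E_1$ we have $w\le e^{-2}$, so $\varphi^\sharp(E_1)\le2^{-m}$. Also $\varphi^\sharp(0)\le C^m$. For small $\kappa$, the right side of (17) with $f=\varphi\,e^{-\beta\varepsilon}$ is therefore at most $e^{-cL}$, *uniformly in $\beta\ge0$*.

By Chernoff's inequality, $\varphi$ differs from the indicator of $\varepsilon\le E$ by at most $\exp[-cL\min(x,x^2)]$, where $x=|\varepsilon-E|$. For $x\ge\ell=L^{-1/3}$ and large $L$, this is at most $e^{-cL^{1/3}}e^{-\beta_{L'}\varepsilon}$, which can be integrated using (16a). Put $F_L(E)=\int_{[0,E]}e^{-\beta\varepsilon}d\mu_L$. It follows that

$$F_L(E-\ell)\le F_{L'}(E+\ell)+e^{-L^{1/4}},$$

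and likewise with $L$ and $L'$ exchanged. Both the shifts and the errors are summable over doublings. So for every $L''\ge L$, provided $E+C\ell\le E_2$,

$$F_L(E-C\ell)-Ce^{-L^{1/4}}\le F_{L''}(E)\le F_L(E+C\ell)+Ce^{-L^{1/4}}.\tag{19}$$

At $\beta=0$, Eq. (19) shows that $\mu_L([0,E])$ is bounded and that $\limsup\mu_L([0,E])\le\liminf\mu_L([0,E'])$ for $E<E'<E_2$. Hence $\mu_L$ converges vaguely on $[0,g+\gamma)$ to a locally finite measure $\mu$, carried by $[g,g+\gamma)$.

For large $\beta$, take a continuity point $E<E_2$ of $\mu$, let $L''\to\infty$, and choose $L=\lceil\beta^5\rceil$. Then $\beta\ell\to0$, and $e^{-L^{1/4}}$ is smaller than any exponential in $\beta$. The quantities $F_L(E\pm C\ell)$ differ from $\hat\mu_L(\beta)$ by at most

$$e^{-(\beta-\beta_L)(E-C\ell)}\,\hat\mu_L(\beta_L)\le\beta^Ce^{-\beta E}.$$

By (15) and (16b), $\hat\mu_L(\beta)$ differs from $a(\beta)$ by no more than this. Thus

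$$a(\beta)=\int_{[0,E]}e^{-\beta\varepsilon}d\mu+O(\beta^Ce^{-\beta E}).$$

We remove the factor $\beta^C$ by applying this formula at a slightly larger $E$, since the added mass is finite. This proves (iii).

Finally take $E=g+\gamma/4$, $E_2=g+\gamma/3$ and $E_1=g+\gamma/2$, for which all constants are uniform in $J$. We get $a(\beta)\le Ce^{-\beta g}$, the upper bound in (ii). The proof is complete. ∎

Let us compare this with the linear theory. A triplet band $\omega(\mathbf k)$ contributes twice its density of states to $\nu$. Equation (4) is thus the formula $\chi\propto T^{-1}\sum_{\mathbf k}n(1+n)$ of Ref. [4], to first order in the Bose factor $n$, with the exact spectrum in place of the approximate one. The finiteness of $\rho$ says that only $O(N)$ states lie below any $E<2\gamma$. A continuum of two free spinons starting at the gap would give of order $N^2$ states, and is excluded.

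The powers of $T$ in (3) are the natural ones. The upper bound is attained by isolated plaquettes, for which $\chi\simeq e^{-J_0/T}/2T$. The lower bound is, up to the logarithm, what a quadratic band minimum gives. For the analysis of data the consequence is

$$-T\ln\chi(T)=\Delta+O(T|\ln T|),$$

whatever the shape of the bands.

We now allow the lattice to relax, as proposed in Ref. [4]. Let $u$ be a classical periodic distortion, ranging over a compact subset of a finite-dimensional space. Let $J(u)$ be Lipschitz and the elastic energy continuous. Write $\Phi_T(u)$ for the elastic plus magnetic free energy per spin. Suppose that the zero-temperature equilibrium $u_0$ is stable, in the sense that

$$\Phi_0(u)\ge\Phi_0(u_0)+c|u-u_0|^2 ,$$

and that $|J(u_0)-J^*|<\delta$.

For every $u$ we have $0\le\Phi_0-\Phi_T\le T\ln2$. So any minimizer $u(T)$ of $\Phi_T$ tends to $u_0$. Near $u_0$, Eq. (14) improves this to $\Phi_0-\Phi_T\le Ce^{-c/T}$. Therefore

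$$c|u(T)-u_0|^2\le\Phi_0(u(T))-\Phi_0(u_0)\le Ce^{-c/T}.$$

By (i) and the min–max principle, for every $L$,

$$|\Delta(J)-\Delta(J')|\le C(\ln L/L)^2+CL^d|J-J'| .$$

Choosing $L\sim|J-J'|^{-1/(d+2)}$, we conclude that

$$|u(T)-u_0|+\big|\Delta(J(u(T)))-\Delta(J(u_0))\big|\le Ce^{-c/T}.\tag{20}$$

The constants in (3) are uniform in $J$. Hence (3) also holds on the relaxed lattice, with $\Delta$ the gap at the zero-temperature distortion. The temperature dependence of the gap anticipated in Ref. [4] does not affect the activation energy.

These results have three limitations. The gap at $J^*$ is a hypothesis, which is proved near the decoupled limits [7] and supported numerically up to the Néel boundaries [2]. The width $\delta$ is not explicit, so we do not claim to reach the point $J_0=J_1$, $J_2\approx0.2J_0$ proposed for the material. We also have not shown that the bottom of $\nu$ comes from a single analytic band, which would fix the power of $T$ in (3).

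---

[1] S. Taniguchi *et al.*, J. Phys. Soc. Jpn. **64**, 2758 (1995).

[2] M. Troyer, H. Kontani and K. Ueda, Phys. Rev. Lett. **76**, 3822 (1996).

[3] M. P. Gelfand *et al.*, Phys. Rev. Lett. **77**, 2794 (1996); S. R. White, *ibid.* **77**, 3633 (1996).

[4] O. A. Starykh, M. E. Zhitomirsky, D. I. Khomskii, R. R. P. Singh and K. Ueda, Phys. Rev. Lett. **77**, 2558 (1996); cond-mat/9601145.

[5] M. Troyer, H. Tsunetsugu and D. Würtz, Phys. Rev. B **50**, 13515 (1994).

[6] D. Sen, B. S. Shastry, R. E. Walstedt and R. Cava, Phys. Rev. B **53**, 6401 (1996). See also N. Maeshima, K. Okunishi and T. Hikihara, arXiv:2611.13895.

[7] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992); D. A. Yarotsky, *ibid.* **261**, 799 (2006).

[8] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); T. Grover, arXiv:2611.07400.

[9] C. Rayudu and J. Takahashi, arXiv:2607.10765.

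[10] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[11] J. Henheik, M. Lemm and T. Wessel, arXiv:2610.25249.

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[13] S. Ott, arXiv:1905.12928; N. Borgnia, J.-H. Chung and J. Shapiro, arXiv:2609.25348.

[14] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[15] P. Brändén, Adv. Math. **216**, 302 (2007), Theorem 5.6.

[16] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); J. Fröhlich and P.-F. Rodriguez, arXiv:1512.05707.

[17] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[18] B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006), Theorem 2; M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006).

[19] See J. Siciak, Ann. Polon. Math. **22**, 145 (1969).

[20] See S. Sachdeva and N. K. Vishnoi, Found. Trends Theor. Comput. Sci. **9**, 125 (2014).
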